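# Relaxation of Dyson's Brownian Motion from Arbitrary Spectra — Sharp Rate and Universal Leading Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the local statistics of Dyson's Brownian motion approach the Wigner–Dyson limit, for every $\beta>0$ and all correlation functions. Let $t$ be the time in units of the squared mean level spacing. For a deterministic initial spectrum whose coarse-grained density is bounded above and below, the deviation at fixed energy is $O(t^{-\min(1,2/\beta)+\varepsilon})$, uniformly in the level number. For stationary random initial spectra, we obtain the leading correction exactly. It has the Kravtsov–Mirlin form and depends on the initial condition through a single variance. This yields the strong coupling form of the transitions from Poisson statistics to the GOE and the GSE.

## I. Introduction

Guhr and Kohler constructed matrix Bessel functions by a recursion in the dimension, in ordinary space [1] and in superspace [2]. Their main application is Dyson's Brownian motion [3,4], which describes the transition from an arbitrary spectrum to the Gaussian Orthogonal or Symplectic Ensemble (GOE, GSE). They expressed the one- and two-point functions as multiple integrals and left the further analysis open. Datta and Kunz [5] found related integrals for the Rosenzweig–Porter model [6], whose initial levels are independent. The underlying question is what the level correlations retain of the initial spectrum. We answer it for large coupling.

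For $\beta=2$, exact formulae are available [4,7–10], and the strong coupling limit of the Poisson transition was worked out in Ref. [9]. For disordered metals, Kravtsov and Mirlin [11] used the non-linear $\sigma$ model to derive a correction to the Wigner–Dyson two-point function $R_2$ which is proportional to $(r^2R_2(r))''$. We know of no proof of such a law for Dyson's Brownian motion with $\beta\ne2$.

In mathematics, relaxation to local equilibrium underlies the proofs of universality [12]. Landon, Sosoe and Yau [13] proved it at fixed energy for deterministic initial data and classical $\beta$. They require $t$ to exceed a power of the level number $N$, and their error is a small unspecified power of $1/N$. Bourgade [14] obtained optimal relaxation of the gaps for generalized Wigner initial data. Recently, Bourgade and Huang [15] characterized the limiting process by loop equations for rational $\beta$, and Assiotis and Li [16] proved long time convergence of infinite systems for $\beta=2$. These works give neither the sharp rate at fixed energy nor the leading correction.

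We move the initial levels one at a time, in the spirit of Lindeberg. The recursion of Ref. [1], in the probabilistic form given by Forrester [17], shows that local observables depend smoothly on each initial level on the scale $t$. The new step is to combine this smoothness with a Dunkl equation in the initial levels, which can then be solved to all orders in $1/t$. The a priori bound we need is obtained by the method of characteristics [18,19].

Section II contains the definitions and Sec. III the results. In Sec. IV, we calculate the dependence on one initial level. The rate of convergence and the leading correction are derived in Secs. V and VI, respectively. Applications follow in Sec. VII and a summary in Sec. VIII. Four technical steps are carried out in the appendices.

## II. Dyson's Brownian Motion and Radial Functions

We put $\theta=\beta/2$ and consider the strong solution [20] of

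$$dx_i=dB_i+\theta\sum_{l\ne i}\frac{dt}{x_i-x_l},\qquad x(0)=a\in\mathbb R^N. \tag{2.1}$$

For $\beta=1,2,4$, these are the eigenvalues of $\operatorname{diag}(a)+\sqrt t\,H$, where $H$ is Gaussian with unit variance on the diagonal. We write $x=x(t)$ and $\partial_j=\partial/\partial a_j$.

The Dunkl operators are $D_j=\partial_j+\theta\sum_{l\neq j}(a_j-a_l)^{-1}(1-s_{jl})$, where $s_{jl}$ exchanges $a_j$ and $a_l$. The Dunkl heat semigroup $P_t$ has a positive kernel of unit mass [21], proportional to

$$e^{-(|a|^2+|x|^2)/2t}\,\mathcal E(a/t,x)\prod_{i<l}|x_i-x_l|^\beta, \tag{2.2}$$

where $D_j\mathcal E(a,x)=x_j\mathcal E(a,x)$. The symmetrization of $\mathcal E$ is the radial function of Ref. [1]. On symmetric functions, $P_t$ is the semigroup of Eq. (2.1). It commutes with permutations, and

$$D_jP_t\varphi=P_tD_j\varphi,\qquad (a_j+tD_j)P_t\varphi=P_t(x_j\varphi). \tag{2.3}$$

An *observable* is a finite sum of expressions

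$$F(x)=\sum_{i_1,\dots,i_k}f(x_{i_1},\dots,x_{i_k}) \tag{2.4}$$

with $f$ real, smooth and compactly supported. Observables test all correlation functions, and their class is preserved by $\ell_r=\sum_ix_i^r\,\partial/\partial x_i$. We write $\langle F\rangle_\rho$ for the average in the $\mathrm{Sine}_\beta$ process [22] with density $\rho$, and $\langle F\rangle=\langle F\rangle_1$.

The mean density is given by the free convolution [23]. Let

$$m_a(\zeta)=\sum_j\frac1{a_j-\zeta},\qquad h(\zeta)=\zeta-\theta t\,m_a(\zeta).$$

The energies in the bulk are $E=h(\omega)$, where $\omega=u+iv$, $v>0$, satisfies

$$\sum_jp_j=1,\qquad p_j=p(a_j),\qquad p(\alpha)=\frac{\theta t}{|\alpha-\omega|^2}. \tag{2.5}$$

The density and the unfolded energy, or *label*, are

$$\rho=\frac v{\pi\theta t},\qquad n=-\frac1\pi\operatorname{Im}\Big[\sum_j\log(a_j-\omega)+\frac{(\omega-E)^2}{2\theta t}\Big]. \tag{2.6}$$

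A level at $+\infty$ contributes $0$ to $n$, and a level at $-\infty$ contributes $1$. The bracket is stationary in $\omega$. With $e_j=1/(a_j-\omega)$ and $h'=h'(\omega)$, we therefore have

$$\partial_E\omega=\frac1{h'},\qquad\partial_j\omega=-\frac{\theta te_j^2}{h'},\qquad\partial_En=\rho,\qquad\partial_jn=-\rho p_j. \tag{2.7}$$

Thus $\nabla_j=\partial_j+p_j\partial_E$ is the derivative at fixed label, and

$$\nabla_j\omega=\theta te_j(\bar e_j-e_j)/h',\qquad\nabla_j\log\rho=-\partial_Ep_j. \tag{2.8}$$

The averages before and after unfolding are

$$g_F(E)=\mathbb E\,F(x-E),\qquad\psi_F(E)=\mathbb E\,F\big(\rho(E)(x-E)\big). \tag{2.9}$$

We also view $\psi_F$ as a function of $n$.

Fix $c>0$, $0<\delta<1/2$ and $C_0\geq1$. We call $a$ *regular* at time $t$ if

- (R1) every interval of length $t^{1-\delta}$ in $[-t^{1+\delta},t^{1+\delta}]$ contains at least $ct^{1-\delta}$ levels;
- (R2) $\operatorname{Im}m_a(i\eta)\le1/c$ for $t\le\eta\le t^{1+\delta}$.

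The choice of origin is arbitrary, and levels may coincide. For large $t$ and $|u|\le C_0t$, these conditions show that Eq. (2.5) has a solution $v\asymp t$. Moreover,

$$\operatorname{Re}h'=2v^2\sum_jp_j|e_j|^2\asymp1,\qquad|h'|\le2. \tag{2.10}$$

We call the corresponding energies *admissible*.

## III. The Relaxation Law

### A. Statement of the Result

**Theorem 1.** *Let $\beta>0$, $\varepsilon>0$, and let $F$ be an observable. For all large $t$, all regular $a$ and all admissible $E$,*

$$|\psi_F(E)-\langle F\rangle|\le Ct^{-\min(1,2/\beta)+\varepsilon}. \tag{3.1}$$

*After averaging over a single mean level spacing,*

$$\Big|\int_{n(E)}^{n(E)+1}\psi_F\,dn-\langle F\rangle\Big|\le Ct^{-1+\varepsilon}. \tag{3.2}$$

*The constant and the threshold for $t$ depend only on $\beta,\varepsilon,F,c,\delta,C_0$. In particular, they do not depend on $N$.*

Now let $a^{(N)}$ be random finite spectra, independent of the Brownian motions, which converge locally in law to a stationary point process $\mathfrak a$. We write $m_N=m_{a^{(N)}}$. We assume that there are $b\in\mathbb R$ and $0<\nu<1$ such that, for all $q\ge1$ and $\operatorname{Im}\zeta\ge1$,

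$$\sup_N\sup_{\eta\ge1}\mathbb E|m_N(i\eta)|^q<\infty,\qquad\limsup_{N\to\infty}\mathbb E|m_N(\zeta)-b-i\pi|^q\le C_q(\operatorname{Im}\zeta)^{-\nu q}. \tag{3.3}$$

This fixes the mean density to be one. Independent levels have $\nu=1/2$. With the Breit–Wigner width $\lambda=\pi\theta t$, we define

$$\mathcal V(t)=\operatorname{Var}\sum_{\alpha\in\mathfrak a}\frac{\lambda/\pi}{\alpha^2+\lambda^2}. \tag{3.4}$$

**Theorem 2.** *For every $\beta>0$, $\varepsilon>0$ and every observable $F$, all limit points of $\mathbb EF(x(t))$ as $N\to\infty$ have the form*

$$\langle F\rangle+\frac12\Big(\mathcal V(t)-\frac1{\pi^4\beta^3t^2}\Big)\frac{\partial^2\langle F\rangle_\rho}{\partial\rho^2}\Big|_{\rho=1}+O(t^{-3\nu+\varepsilon}) \tag{3.5}$$

*for large $t$. If $\mathfrak a$ is the Poisson process and $\nu=1/2$, the error is $O(t^{-2+\varepsilon})$.*

### B. Conventions

We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le C_\varepsilon t^\varepsilon B$ for every $\varepsilon>0$ and large $t$. Such bounds are uniform in regular $a$, in admissible $E$, and in test functions from bounded subsets of $C_c^\infty$. They are asserted for every choice of $c,\delta,C_0$. Adding, removing or moving a bounded number of levels only changes these constants.

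We parametrize the levels by angles,

$$a_j=t\cot\vartheta_j,\qquad\vartheta_j\in\mathbb R/\pi\mathbb Z,\qquad\sigma_j=|\sin\vartheta_j|.$$

A level at $\vartheta_j=0$ is absent. By (R2), $\sum_j\sigma_j^2=O(t)$.

## IV. Dependence on One Initial Level

### A. Recursion and Smoothness

Let $x$ and $x'$ be the spectra at time $t$ which evolve from $a$ and $a\cup\{\alpha\}$. According to the recursion formula, see App. A, $x'$ can be generated as the set of solutions of $W(z)=\alpha$, where

$$W(z)=z-\sqrt t\,\mathsf g+t\sum_i\frac{\gamma_i}{x_i-z}. \tag{4.1}$$

Here $\mathsf g$ is standard Gaussian and the $\gamma_i$ are Gamma variables with shape $\theta$. They are independent of each other and of $x$. Hence

$$\prod_i(x'_i-z)=(\alpha-W(z))\prod_i(x_i-z),\qquad m_{x'}=m_x+\frac{W'}{\alpha-W}. \tag{4.2}$$

The following bound is derived in App. B.

**Lemma 1.** *Let $Q$ be the exponential of the larger of the hyperbolic distances from $it$ to $W(E+i)$ and to $E+i+\theta tm_x(E+i)$. Then $\mathbb EQ^q\prec1$ for all $q$.*

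Let $z-E$ be bounded. By the Schwarz–Pick lemma, $|W|/t$, $|W'|/t$, $t/|\operatorname{Im}W|$ and $|m_x+E/(\theta t)|$ are bounded by powers of $CQ/|\operatorname{Im}z|$. The same is then true for every $\vartheta$-derivative of

$$\frac{W'}{t\cot\vartheta-W}=\frac{(W'/t)\sin\vartheta}{\cos\vartheta-(W/t)\sin\vartheta}.$$

The Helffer–Sjöstrand formula writes $F(x-E)$ as an integral of products $\prod_rm_x(E+z_r)$ against a compactly supported weight. This weight vanishes to arbitrarily high order at $\operatorname{Im}z_r=0$. Its integral in each variable is zero, so we may add the constant $E/(\theta t)$ to $m_x$. It follows that all derivatives of $g_F$ in the angle of the added level are $\prec1$. Any level can be taken as the added one. By the decay of Fourier coefficients, all mixed derivatives in a fixed number of angles are $\prec1$ as well.

We also need *marked* functions $Y_j$, which depend on a distinguished level $a_j$ and symmetrically on the others. We call a marked or unmarked function *tame* if it is smooth in any fixed number of angles and all its derivatives are $\prec t^C$, with $C$ independent of that number and of the order. The Landau–Kolmogorov inequality gives a rule which we use throughout: *if a tame function is $\prec t^{-q}$, so are all its angular derivatives.*

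A *form* is a tame marked function which vanishes to second order at $\vartheta_j=0$. If a form is $\prec t^{-q}$, then $Y_j/\sigma_j^2$ is tame and $\prec t^{-q}$.

### B. The Dunkl Hierarchy

We define

$$Y^r_j[F]=P_t\Big((x_j-E)^r\frac{\partial F(x-E)}{\partial x_j}\Big).$$

Equation (2.3) yields

$$Y_j^0=\partial_jg_F,\qquad\mathcal DY^r=Y^{r+1},\qquad\sum_jY^r_j=g_{\ell_rF}, \tag{4.3}$$

where

$$(\mathcal DY)_j=(a_j-E)Y_j+t\partial_jY_j+\theta t\sum_{l\ne j}\frac{Y_j-Y_l}{a_j-a_l}. \tag{4.4}$$

**Lemma 2.** *Each $Y^r$ is a form, and $Y^r\prec1/t$.*

*Proof.* By Eqs. (2.3) and (4.2), with $a_j$ as the added level and $z=E+i$,

$$P_t\operatorname{Im}\frac1{x_j-z}=\partial_j\,\mathbb E\sum_i\operatorname{Im}\log(x_i-z)=\mathbb E\operatorname{Im}\frac1{a_j-W(z)}\prec\frac{\sigma_j^2}t.$$

By Lemma 1, all moments of the number of levels within a bounded distance of $E$ are $\prec1$. Since $P_t$ is positive, Hölder's inequality gives $Y^r_j\prec(\sigma_j^2/t)^{1-\varepsilon}$ for every $\varepsilon>0$.

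Now $Y^0$ is a form. It thus suffices to show that $\mathcal DY$ is tame for every form $Y$, since the last bound then forces second order vanishing at each step. The terms $a_jY_j$ and $t\partial_jY_j$ are tame. So is

$$T_{jl}=t\,\frac{Y_j-Y_l}{a_j-a_l}=\frac{\sin\vartheta_j\sin\vartheta_l}{\sin(\vartheta_l-\vartheta_j)}(Y_j-Y_l).$$

The function $T_{jl}+Y_j\sin\vartheta_l\cos\vartheta_l$ vanishes to second order at $\vartheta_l=0$. Its sum over $l$ is tame because $\sum_l\sigma_l^2=O(t)$. What remains is $-Y_j$ times $E+\theta\sum_{l\ne j}\sin\vartheta_l\cos\vartheta_l$. This factor equals $E+\theta t\operatorname{Re}m_a(it)+O(1)=O(t)$ and is tame. ∎

On forms, $\mathcal D$ has only one approximate zero mode. This is the content of the following lemma, which is derived in App. C.

**Lemma 3.** *If $Y$ is a form with $\mathcal DY\prec t^{-q}$ and $\sum_jY_j\prec t^{-q}$, then $Y\prec t^{-q-1}$.*

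### C. Solution of the Hierarchy

The main part of $\mathcal D$ acts on functions of one variable,

$$\mathcal Lf(\alpha)=(\alpha-E)f(\alpha)+\theta t\sum_l\frac{f(\alpha)-f(a_l)}{\alpha-a_l}. \tag{4.5}$$

One checks that $\mathcal L(\alpha-\zeta)^{-1}=1+(h(\zeta)-E)/(\alpha-\zeta)$. We differentiate at $\zeta=\omega$ and put $e=1/(\alpha-\omega)$. This gives

$$\mathcal Lp=0,\qquad\mathcal Le^{k+1}=\sum_{r=1}^k\frac{h^{(r)}(\omega)}{r!}e^{k+1-r}\quad(k\geq1). \tag{4.6}$$

We call a function *slow* if it is a smooth function of finitely many of the bounded quantities $\omega/t$ and $t^{k-1}h^{(k)}(\omega)$, $k\ge1$. A *kernel* $K(\alpha)$ is a finite linear combination of positive powers of $te$ and of $t\bar e$ with slow coefficients. It has *degree* $d$ if it vanishes at least to order $d$ at $\alpha=\infty$. In that case $K(a_j)=O(\sigma_j^d)$.

Partial fractions and Eq. (2.7) give the following properties.

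- Kernels are closed under products, $t\partial_\alpha$ and $t\partial_E$. The function $tp$ is a kernel of degree 2.
- If $w$ is slow, then $t\partial_Ew$ is slow, and $t^2\partial_jw$ is a kernel of degree 2 evaluated at $a_j$.
- If $K$ has degree 2, then $t^{-1}\sum_jK(a_j)$ is slow.

The system (4.6) is triangular with diagonal entries $h'$. Hence every kernel $K$ has a preimage $\mathcal L^{-1}K$, which is $1/t$ times a kernel of degree 2. We fix it by subtracting a multiple of $p$ so that its sum over the levels vanishes. For $f=O(\alpha^{-2})$ we have, at large $\alpha$,

$$\mathcal Lf=\alpha f-\frac{\theta t}\alpha\sum_lf(a_l)+O(\alpha^{-2}). \tag{4.7}$$

Thus $t\mathcal L^{-1}K$ has degree 3 whenever $K$ has degree 2.

For a term $K(a_j)g_G$, with $G$ an observable, we have $\mathcal D=\mathcal L+\mathcal N$, where

$$\mathcal N(Kg_G)_j=\big[(1-\theta)tK'(a_j)+t(\partial_jK)(a_j)\big]g_G+tK(a_j)Y^0_j[G]. \tag{4.8}$$

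Here $\partial_jK$ is the derivative at fixed $\alpha$. We define formal series in $1/t$, whose coefficients are finite sums of such terms, by

$$\hat Y^r[F]=p\,g_{\ell_rF}+\mathcal L^{-1}\big(\hat Y^{r+1}[F]-\mathcal N\hat Y^r[F]\big), \tag{4.9}$$

with $Y^0$ replaced by $\hat Y^0$ inside $\mathcal N$. The second term raises the order in $1/t$, so the series are determined recursively. All their kernels, except the leading one, have degree 3.

Let $Z^r[F]$ be the difference between $Y^r[F]$ and its series truncated after order $t^{-D}$. It is a form with zero sum. By Eqs. (4.3), (4.8) and (4.9),

$$\mathcal DZ^r[F]=Z^{r+1}[F]+\sum_GO(1)\,Z^0[G]+O_\prec(t^{-D}),$$

with a finite sum over observables $G$. If all the $Z$ are $\prec t^{-q}$ with $q\leq D$, Lemma 3 shows that they are all $\prec t^{-q-1}$. Starting from Lemma 2, we find $Z^r\prec t^{-D-1}$.

Equation (4.7) also holds for $\mathcal D$ acting on forms. It shows that $Z^r$ vanishes to third order at $\vartheta_j=0$. In particular, for $D=3$,

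$$\partial_jg_F=p_jg_{\ell_0F}+(\mathcal L^{-1}p)_j\,g_{\ell_1F}-(1-\theta)t(\mathcal L^{-1}p')_j\,g_{\ell_0F}-t(\mathcal L^{-1}p^2)_j\,g_{\ell_0^2F}+\frac1{t^3}\sum_GK_G(a_j)g_G+O_\prec\Big(\frac{\sigma_j^3}{t^4}\Big). \tag{4.10}$$

### D. A Diffusion Equation in the Label

We need two of these coefficients explicitly. Differentiating $\mathcal Lp=0$ and $\sum_jp_j=1$ with respect to $E$ gives $\mathcal L^{-1}p=\partial_Ep$.

Furthermore, $\rho^2p^2=(\operatorname{Im}e/v-\operatorname{Re}e^2)/(2\pi^2)$. By Eq. (4.6), up to a multiple of $p$,

$$-t\rho^2\mathcal L^{-1}p^2=\frac t{2\pi^2}\Big[\operatorname{Re}\Big(\frac{e^3}{h'}-\frac{h''e^2}{2h'^2}\Big)-\frac1v\operatorname{Im}\frac{e^2}{h'}\Big].$$

By Eq. (2.7), the right hand side at $\alpha=a_j$ is $\partial_j\tau$, where

$$\tau=\frac1{4\pi^2\theta}\log\frac{v^2|h'|}t. \tag{4.11}$$

Translation invariance gives $\sum_j\nabla_j\tau=0$. This fixes the multiple of $p$, and $-t\rho^2(\mathcal L^{-1}p^2)_j=\nabla_j\tau$.

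We now apply Eq. (4.10) to $F(\rho\,\cdot)$ and use

$$\partial_n\psi_F=-\psi_{\ell_0F}+(\partial_n\log\rho)\,\psi_{\ell_1F}. \tag{4.12}$$

In $\nabla_j\psi_F$, the first term of Eq. (4.10) cancels against $p_j\partial_E$. The second cancels against the change of the unfolding factor, by Eq. (2.8). We arrive at

$$\nabla_j\psi_F=\frac{B(a_j)}{t^2}\,\partial_n\psi_F+(\nabla_j\tau)\,\partial_n^2\psi_F+\frac1{t^3}\sum_GK_G(a_j)\psi_G+O_\prec\Big(\frac{\sigma_j^3}{t^4}\Big), \tag{4.13}$$

with new kernels $K_G$. Here $B$, $t^2\nabla_j\tau$ and the $K_G$ are real kernels of degree 3. Both theorems follow from this equation.

## V. Rate of Convergence

### A. Average over One Spacing

Let $\bar\psi(n)=\int_n^{n+1}\psi_F$. For admissible labels $n_0,n_1$, integration by parts in Eq. (4.13) gives

$$\partial_j\int_{n_0}^{n_1}\psi_F\,dn\prec\sigma_j^3/t^2.$$

We move an additional level from $+\infty$ to $-\infty$. This *round trip* restores the spectrum and shifts the label by one. Since $\int\sigma_j^3\,da_j=O(t)$, we obtain the first of the bounds

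$$\bar\psi(n_1)-\bar\psi(n_0)\prec\frac1t,\qquad\partial_n^k\psi_F(n+1)-\partial_n^k\psi_F(n)\prec\frac1t. \tag{5.1}$$

The second follows in the same way from Eqs. (4.12) and (4.13), without integration over $n$. For every weight $w(n)$ supported in the admissible range, with $w=O(1)$ and $w'=O(1/t)$, the first bound implies

$$\frac1t\int w\,\big(\psi_F-\bar\psi(n_0)\big)\,dn\prec\frac1t. \tag{5.2}$$

Let $\Theta$ be a smooth step which rises from $0$ to $1$ on $[-1,1]$, and put

$$\Psi(a)=\int\psi_F\,\partial_n\Theta(u/t)\,dn.$$

By Eq. (5.2), $\Psi-\bar\psi(n_0)\prec1/t$. Its derivative is

$$\partial_j\Psi=\int(\nabla_j\psi_F)\,\partial_n\Theta\,dn+\int\psi_F\,\partial_n(\nabla_j\Theta)\,dn.$$

The first integral is $\prec\sigma_j^3/t^3$ by Eq. (4.13) and integration by parts. By Eq. (2.8), the weight in the second has size $\sigma_j^3/t^3$. Its integral is zero, so Eq. (5.2) gives the same bound. Inserting a level $a_j$ from the nearer infinity therefore changes $\Psi$ by $O_\prec(\sigma_j^2/t^2)$.

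For two regular spectra $a$ and $a'$, we insert all levels of $a'$ into $a$ and then remove all levels of $a$. Every intermediate spectrum is regular, with $c$ replaced by $c/3$. Since $\sum_j\sigma_j^2=O(t)$, we find $\Psi(a)-\Psi(a')\prec1/t$. Thus there is a number $c_F(t)$, independent of the spectrum, such that

$$\bar\psi(n)-c_F(t)\prec1/t. \tag{5.3}$$

In Sec. VI B we show that $c_F(t)-\langle F\rangle\prec1/t$.

### B. The Oscillating Part

Let

$$A_k=\int_n^{n+1}e^{-2\pi ikn'}\psi_F(n')\,dn',\qquad k\ne0.$$

We freeze the coefficients of Eq. (4.13) on this unit interval and integrate by parts. The boundary terms are controlled by Eq. (5.1). Since $B$ is real, it only affects the phase of $A_k$. With $\tau$ taken at the fixed label $n$, we get

$$\partial_j\big(|A_k|e^{4\pi^2k^2\tau}\big)\prec k^2e^{4\pi^2k^2\tau}\sigma_j^3/t^3. \tag{5.4}$$

We integrate this along a path on which $\tau$ decreases. After a translation, we may assume that the energy in question has $u=0$.

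We order the levels and let $U_j$ be the fractional part of $j(1+\sqrt5)/2$. Among any $M$ consecutive indices, the number with $U_j\le s$ is $sM+O(\log(2+M))$ [24]. Consider the spectra

$$a(s)=\{\sqrt s\,a_j:U_j\le s\},\qquad1\ge s\ge s_0=t^{-1+3\varepsilon},$$

at time $t$. Brownian scaling leaves $\psi_F$, $n$ and $\tau$ unchanged. It maps $a(s)$ to $\{sa_j:U_j\le s\}$ at time $st$, and we use these units.

By (R2), the interval $[-y,y]$ contains $O(t+y^2/t)$ levels of $a$. Summation by parts then gives

$$\sum_{U_j\le s}f(a_j/\eta)=s\sum_jf(a_j/\eta)+O(\log t)$$

for $t\leq\eta\le t^{2}$ and every fixed smooth $f$ with $f=O(y^{-2})$ and $f'=O(y^{-3})$. Hence the rescaled spectra are regular at time $st$, uniformly in $s$. At $u=0$, their values of $v/(st)$ and $h'$ agree with the original values of $v/t$ and $h'$ up to $O(\log t/(st))$. Consequently,

$$\tau(s)=\tau(1)+\frac{\log s}{4\pi^2\theta}+O\Big(\frac{\log t}{st}\Big). \tag{5.5}$$

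We remove each discarded level by moving it to the nearer infinity. In a dyadic range of $s$, removals and contraction together satisfy $\sum_j\int\sigma_j^3|da_j|=O((st)^2)$. By Eq. (2.8), the label of the point $u=0$ then has total variation $O(st)$. We compensate this by $O(st)$ round trips in either direction, which obey the same bound. The fixed label $n$ thus stays at $u=O(1)$, and Eq. (5.5) holds along the whole path.

For $1\le|k|\le t^\varepsilon$, we have $e^{4\pi^2k^2(\tau(s)-\tau(1))}\le2s^{1/\theta}$. Equation (5.4) now yields, for the original spectrum,

$$A_k\prec s_0^{1/\theta}+k^2\sum_{s\ \mathrm{dyadic}}\frac{s^{1/\theta}}{st}\prec t^{-\min(1,1/\theta)+C\varepsilon}. \tag{5.6}$$

By Eq. (5.1), we can subtract from $\psi_F$ on $[n,n+1]$ a polynomial of size $O_\prec(1/t)$ so that any prescribed number of derivatives match at the ends. These derivatives are $\prec1$, so the Fourier modes with $|k|>t^\varepsilon$ are negligible. Summing Eq. (5.6) over the other modes gives

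$$\psi_F(n)-\bar\psi(n)\prec t^{-\min(1,2/\beta)}. \tag{5.7}$$

## VI. Asymptotics and Normalization

### A. Reduction to a Finite Window

We assume Eq. (3.3). Let $N_a(y)$ be the number of levels between $0$ and $y$, counted with the sign of $y$. We put $L=t^D$ with $D$ large. Let $\Omega$ be the event

$$|N_{\mathfrak a}(y)-y|\le t^\varepsilon(1+|y|)^{1-\nu}\quad\text{for all }|y|\le2L. \tag{6.1}$$

Since $\varepsilon$ is arbitrary, we absorb it into $\prec$. In App. D we show that $\Omega$ fails with a probability smaller than any power of $1/t$. We also show that every limit point of $\mathbb EF(x)$ equals $\mathbb E[I\,1_\Omega]+O(t^{-3})$, where

$$I=\frac1t\int\chi(E/t)\,g_F(E)\,dE\qquad\text{for the spectrum }a=\mathfrak a\cap[-L,L]. \tag{6.2}$$

Here $\chi$ is a smooth function supported in $[-1,1]$ with unit integral.

On $\Omega$, this spectrum is regular with $\delta=\nu/3$. Moreover, $m_a(\zeta)-i\pi\prec t^{-\nu}$ for $|\zeta|\asymp\operatorname{Im}\zeta\asymp t$. Thus all slow functions differ by $O_\prec(t^{-\nu})$ from their values for $m_a\equiv i\pi$. In particular, $\rho-1\prec t^{-\nu}$.

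### B. Normalization by the Gaussian Ensemble

Let $a^{(N)}$ be the Gaussian $\beta$-ensemble with unit density at the origin. This is the solution of Eq. (2.1) started from zero, taken at time $N/(\pi^2\theta)$. It converges locally to $\mathrm{Sine}_\beta$ [22].

By Theorem 1.1 of Ref. [25], for every $\beta>0$, its Stieltjes transform differs from that of the semicircle by $O(1/\eta)$ in every $L^q$. This holds in the bulk at heights $\eta\leq cN$. At larger heights, $|m_N|\le N/\eta$. Hence Eq. (3.3) holds with $b=0$ and every $\nu<1$.

Further evolution for time $t$ only dilates this ensemble by a factor which tends to one. Therefore $\mathbb EF(x)\to\langle F\rangle$. On the other hand, $g_F-\psi_F\prec t^{-\nu}$ on $\Omega$, so that $I-c_F(t)\prec t^{-\nu}$ by Eqs. (5.2) and (5.3). As $\nu<1$ is arbitrary, $c_F(t)-\langle F\rangle\prec1/t$. Together with Eqs. (5.3) and (5.7), this proves Theorem 1.

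We also need the variance (3.4) for this ensemble. Put $m=m_N(\zeta)$ and $\xi=m-i\pi$ at $\zeta=i\lambda$. For a smooth function $X$ of the levels, integration by parts gives the loop equation, which for $N\to\infty$ reads

$$\mathbb E\big[\big(\theta(m^2+\pi^2)+(1-\theta)m'\big)X\big]=\mathbb E\sum_j\frac{\partial_jX}{a_j-\zeta}.$$

For $X=\xi$ or $X=\bar\xi$, the left hand side is $2\pi i\theta\,\mathbb E\,\xi X+O(\lambda^{-3})$. To the same accuracy, the right hand side is $0$ or $i\pi/(2\lambda^2)$, respectively. Hence

$$\mathcal V(t)=\mathbb E\Big(\frac{\operatorname{Im}\xi}\pi\Big)^2=\frac1{4\pi^2\beta\lambda^2}+O(t^{-3})=\frac1{\pi^4\beta^3t^2}+O(t^{-3}). \tag{6.3}$$

### C. The Leading Correction

We return to general $\mathfrak a$ and work on $\Omega$. For an observable $G$ and a weight $w$ which is smooth in $E/t$ and in the slow variables, and supported in $|E|\le t$, we define

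$$\Delta[w,G]=\frac1t\int w\,(\psi_G-\langle G\rangle)\,dn.$$

By Theorem 1, $\Delta\prec1/t$. We undo the unfolding by a Taylor expansion in $\log\rho\prec t^{-\nu}$. This gives

$$I=\frac1t\int\chi(E/t)\langle F\rangle_{\rho(E)}\,dE+\sum_k\Delta[w_k,\ell_1^kF]+O(t^{-3}), \tag{6.4}$$

with $w_k=\chi(E/t)(-\log\rho)^k/(k!\rho)$ and a finite sum.

We claim that *the average of $\Delta$ does not depend on $\mathfrak a$, up to $O_\prec(t^{-1-2\nu})$.* Equation (4.13), integration by parts and Theorem 1 yield

$$\partial_j\Delta[w,G]=\frac1{t^2}\Delta[w_{a_j},G]+\frac1{t^4}\sum_{G'}\langle G'\rangle\int w_{a_j,G'}\,dn+O_\prec\Big(\frac{\sigma_j^2}{t^4}\Big). \tag{6.5}$$

Here $w_{a_j}=t^2\nabla_jw$ and the $w_{a_j,G'}$ are weights of the same type and of size $\sigma_j^2$. They contain $a_j$ as a parameter. In particular, $\partial_j\Delta\prec\sigma_j^2/t^3$.

Let $a^0$ consist of the half-integers in $[-L,L]$. We move the $j$-th positive level of $a$ linearly to $j-1/2$, and similarly for the negative levels. By Eq. (6.1), the displacements satisfy $d_j\prec|j|^{1-\nu}$, so that

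$$\sum_j|d_j|\sigma_j^2\prec t^{2-\nu}. \tag{6.6}$$

The estimates of Sec. VI A persist along this path. The $O_\prec(L^{1-\nu})$ surplus or missing levels near $\pm L$ change $\Delta$ by $O_\prec(L^{-\nu})$, which is negligible. It follows that, for every weight and at every point of the path, $\Delta$ differs from its value at $a^0$ by $O_\prec(t^{-1-\nu})$.

We insert this into the right hand side of Eq. (6.5), keeping the parameter $a_j$ fixed. We also replace the slow variables by their values at $a^0$. The result is

$$\partial_j\Delta=t^{-3}\kappa(a_j)+O_\prec(\sigma_j^2t^{-3-\nu}),$$

where the function $\kappa(a_j)\prec\sigma_j^2$ is calculated from $a^0$ alone. Integrating again and using Eq. (6.6), we find

$$\Delta(a)=\Delta(a^0)+\frac1{t^3}\int_{-L}^L\kappa(y)\big(N_{a^0}(y)-N_a(y)\big)\,dy+O_\prec(t^{-1-2\nu}). \tag{6.7}$$

Since $\mathbb EN_{\mathfrak a}(y)=y$ for every stationary process of unit density, the claim follows.

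It remains to average the first term of Eq. (6.4). We put $\xi(E)=m_a(E+i\lambda)-i\pi$ and iterate $\omega=E+\theta tm_a(\omega)$. This gives

$$\pi\rho(E)=\pi+\operatorname{Im}\big(\xi+\theta t\,\xi\,\partial_E\xi\big)+O_\prec(t^{-3\nu}).$$

Up to a negligible error, we may let $L\to\infty$ in $\xi$. Then $\xi$ is a stationary process with zero mean, and $\mathbb E\,\xi\,\partial_E\xi=0$. The first term of Eq. (6.4) thus has the average

$$\langle F\rangle+\tfrac12\mathcal V(t)\,\partial_\rho^2\langle F\rangle_\rho\big|_{\rho=1}+O_\prec(t^{-3\nu}). \tag{6.8}$$

For the Gaussian ensemble, $\mathbb E[I\,1_\Omega]=\langle F\rangle+O(t^{-3})$. Equations (6.3) and (6.8) therefore determine the average of the second term of Eq. (6.4). It is

$$-\frac1{2\pi^4\beta^3t^2}\,\partial^2_\rho\langle F\rangle_\rho\big|_{\rho=1}+O_\prec(t^{-3}).$$

By the claim, the same value holds for every $\mathfrak a$, up to $O_\prec(t^{-1-2\nu})$. This proves Eq. (3.5).

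For the Poisson process, we expand $\langle F\rangle_{\rho(E)}$ one order further. The cubic terms are products of three centered linear statistics, with test functions of height $1/t$ and width $t$. Their averages are $O(t^{-2})$. The quartic remainder and the error in Eq. (6.7) are $O_\prec(t^{-2})$. This completes the proof of Theorem 2.

## VII. Applications

Let $R_2^{(\beta)}(r)$ be the two-point function of $\mathrm{Sine}_\beta$ at unit density. At density $\rho$ it becomes $\rho^2R_2^{(\beta)}(\rho r)$, whose second derivative at $\rho=1$ is $(r^2R_2^{(\beta)})''$. The formulae below hold for $N\to\infty$, in the sense of Theorem 2, after integration against smooth test functions.

### A. Transition from Poisson Statistics

In the Rosenzweig–Porter model, the $N$ initial levels are independent. We assume that their density is bounded, and that it is smooth and positive near the energy considered. We rescale to unit mean spacing there. Rosenthal's inequality gives Eq. (3.3) with $\nu=1/2$, and $\mathcal V=1/(2\pi\lambda)$. Hence

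$$R_2(r,t)=R_2^{(\beta)}(r)+\frac1{2\pi^2\beta t}\,\frac{d^2}{dr^2}\big[r^2R_2^{(\beta)}(r)\big]+O(t^{-2+\varepsilon}). \tag{7.1}$$

For $\beta=1$ and $\beta=4$, these are the transitions considered in Ref. [2]. For the $k$-point function, the second derivative is replaced by $(\mathcal S+k)(\mathcal S+k-1)R_k^{(\beta)}$, with $\mathcal S=\sum_ir_i\,\partial/\partial r_i$.

### B. Symmetry Breaking and Rigid Spectra

Let the initial spectrum be a superposition of $M$ independent Gaussian ensembles with index $\beta_0$ and total density one. The calculation leading to Eq. (6.3) gives $\mathcal V=M/(4\pi^2\beta_0\lambda^2)+O(t^{-3})$. Thus

$$R_2(r,t)=R_2^{(\beta)}(r)+\frac1{2\pi^4\beta^2t^2}\Big(\frac M{\beta_0}-\frac1\beta\Big)\frac{d^2}{dr^2}\big[r^2R_2^{(\beta)}(r)\big]+O(t^{-3+\varepsilon}). \tag{7.2}$$

A randomly shifted equidistant spectrum corresponds to $M=0$. For $M=1$, $\beta_0=1$ and $\beta=2$, the correction is $\sin^2(\pi r)/(4\pi^4t^2)$. This agrees with the asymptotics of the exact solution of Pandey and Mehta [7].

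### C. Sharpness of the Rates

We integrate Eq. (4.12) between admissible labels $n_0$ and $n_1$ which differ by an integer. Theorem 1 gives

$$\int_{n_0}^{n_1}\psi_{\ell_0F}\,dn=\langle\ell_1F\rangle\log\frac{\rho(n_1)}{\rho(n_0)}+o(1).$$

The right hand side stays away from zero if $\langle\ell_1F\rangle\ne0$ and the density changes by a fixed factor. This happens for two half-lattices with different spacings. Since $\langle\ell_0F\rangle=0$ and $n_1-n_0=O(t)$, the exponent in Eq. (3.2) is optimal for every $\beta$. So is the exponent in Eq. (3.1) for $\beta\le2$.

For even $\beta>2$, the density of the Gaussian ensemble has oscillations of relative size $N^{-2/\beta}$ [26]. Taking this ensemble as initial condition with $t\asymp N$ shows that Eq. (3.1) is optimal there as well. We have not proved a lower bound for the other values $\beta>2$.

## VIII. Summary and Conclusion

The recursion formula and the Dunkl equation determine the response of local observables to one initial level, to all orders in $1/t$. After unfolding, the leading response is a drift and a diffusion in the level label. This gives the rate of relaxation for every $\beta>0$, uniformly in the level number.

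For stationary initial spectra, the leading correction is caused by fluctuations of the level density on the scale of the Breit–Wigner width. Its shape is universal, and its amplitude is the excess of these fluctuations over their equilibrium value. Our results concern large $t$ and smooth test functions. They do not give the orthogonal and symplectic transitions in closed form at intermediate coupling.

## Appendix A: Derivation of Formula (4.1)

With real exponents and the Vandermonde determinant $\Delta_N$, the recursion of Ref. [1] for the radial functions reads

$$\Phi_{N+1}(x',(k,k_0))\propto\Delta_{N+1}(x')^{1-\beta}\int\Delta_N(x)\prod_{i,l}|x'_i-x_l|^{\theta-1}e^{k_0y}\,\Phi_N(x,k)\,dx.$$

Here $x$ interlaces $x'$, and $y=\sum_ix'_i-\sum_lx_l$. We insert this, with $(k,k_0)=(a,\alpha)/t$, into the symmetrized density (2.2). We then change variables from $x'$ to $y$ and to the residues $r_l>0$ in

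$$\frac{\prod_i(z-x'_i)}{\prod_l(z-x_l)}=z-y+\sum_l\frac{r_l}{x_l-z}.$$

We have

$$\prod_lr_l=\frac{\prod_{i,l}|x'_i-x_l|}{\Delta_N(x)^2},\qquad|x'|^2=|x|^2+y^2+2\sum_lr_l,\qquad dy\,dr=\frac{\Delta_{N+1}(x')}{\Delta_N(x)}\,dx',$$

the last by Cauchy's determinant. The joint density becomes the density of $x$ times a multiple of $e^{-(y-\alpha)^2/2t}\prod_lr_l^{\theta-1}e^{-r_l/t}$. This is Eq. (4.1), with $y=\alpha+\sqrt t\,\mathsf g$ and $r_l=t\gamma_l$.

## Appendix B: Derivation of Lemma 1

We first prove a statement for arbitrary spectra. In the appendices, $c$ and $C$ denote positive constants which may change from line to line.

**Lemma 4.** *Let $\operatorname{Im}\omega_0=\mu t$, with $\mu$ bounded below. Let $y_0=h(\omega_0)$ satisfy $R=\operatorname{Im}y_0\ge C\log t$. With probability at least $1-Ce^{-cR}$, there is a point $z$ with $|z-y_0|\le R/8$ such that $z+\theta tm_x(z)$ and $W(z)+\sqrt t\,\mathsf g$ both lie within $\mu t/2$ of $\omega_0$.*

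*Proof.* Let $dz_s=-\theta m_s\,ds$, with $z_0=\omega_0$ and $m_s=m_{x(s)}(z_s)$. Let $y_s=z_s-\theta(t-s)m_s$. Itô's formula gives

$$dm_s=-\sum_i\frac{dB_i}{(x_i-z_s)^2}+(1-\theta)\sum_i\frac{ds}{(x_i-z_s)^3},\qquad dy_s=-\theta(t-s)\,dm_s.$$

We stop when $|y_s-y_0|=R/8$ or $\theta|m_s-m_0|=\mu/8$. Since $R+\theta t\operatorname{Im}m_0=\mu t$, we have, until then,

$$\eta_s=\operatorname{Im}z_s\ge c\big(R+(t-s)\mu\big),\qquad\sum_i|x_i-z_s|^{-k}\le C\mu\,\eta_s^{1-k}\quad(k\geq2).$$

Hence the total drift of $m_s$ is $O(1/R)$ and its quadratic variation is $O(1/R^2)$. For $y_s$, both are $O(\log t)$. By the exponential martingale inequality, the probability of stopping before time $t$ is at most $Ce^{-cR}$. Otherwise, $z=z_t=y_t$ satisfies $|z+\theta tm_x(z)-\omega_0|\le\mu t/4$.

Given $x$, the sum $\sum_i(\gamma_i-\theta)/(x_i-z)$ has variance $O(\mu/R)$ and coefficients $O(1/R)$. By Bernstein's inequality, its modulus exceeds $\mu/4$ with probability at most $Ce^{-cR}$. ∎

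For a regular spectrum, we take $\omega_0=\omega+ir$. On the vertical segment from $\omega$ to $\omega_0$ we have $|h'|\le2$, so $|y_0-E|\le2r$. Moreover, by (R1),

$$\operatorname{Im}y_0=(v+r)\sum_jp_j\frac{r(2v+r)}{|a_j-\omega_0|^2}\ge cr.$$

Both functions in Lemma 4 map the upper half plane into itself. The Schwarz–Pick lemma thus gives $Q\le Cr^2(1+|\mathsf g|)^2$ with probability at least $1-Ce^{-cr}$, for every $r\ge C\log t$. This proves Lemma 1.

## Appendix C: Derivation of Lemma 3

We put $V_j=Y_j/p_j$. This is tame, so $V\prec t^{-s}$ for some $s\le q$. We show that $V\prec t^{-s'}$ with $s'=\min(q,s+1)$. Iteration then proves the lemma. By continuity, we may assume that the levels are distinct.

*Extension.* The divided difference of $j\mapsto V_j$ over $k+1$ angles is obtained from the smooth marked function $V$ by applying $k$ operators of the type $(1-s_{jl})/(\vartheta_j-\vartheta_l)$. Hence it is $\prec t^{-s}$. By Whitney's theorem [27], a function on a subset of the line whose divided differences up to order $k$ are bounded by $M$ has an extension with $C^{k-1}$ norm at most $C_kM$. Using two arcs and a partition of unity, we extend $V_j$ to a function $V$ on the circle with $\|V\|_{C^{k-1}}\prec t^{-s}$. Here $k$ is as large as we wish.

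*The equation between the levels.* Since $\mathcal Lp=0$,

$$R(\alpha):=\mathcal L(pV)(\alpha)=\theta t\sum_lp_l\frac{V(\alpha)-V_l}{\alpha-a_l}.$$

As a function of the angle, $R$ vanishes at $\vartheta=0$, and $\|R\|_{C^{k-2}}\prec t^{-s}$. At the levels,

$$R(a_j)=(\mathcal DY)_j-t\partial_jY_j+\theta t\,\partial_\alpha(pV)(a_j)\prec t^{-s'}.$$

If a set $S$ meets every arc of length $r$, polynomial interpolation gives

$$\sup|f|\le C_d\big(\sup\nolimits_S|f|+r^d\|f\|_{C^d}\big). \tag{C.1}$$

By (R1), the levels meet every arc of length $Ct^{-\delta}$. For large $k$, we thus find $R\prec t^{-s'}$ everywhere. By interpolation of norms,

$$\varrho:=\|R\|_{C^1}\prec t^{-s'+1/(k-2)},\qquad|R(\alpha)|\le C\varrho\,\frac t{|\alpha-\omega|}. \tag{C.2}$$

*Inversion.* Let $G(\zeta)=\sum_lp_l/(a_l-\zeta)$, and let $z_1,\dots,z_{N-1}$ be its real zeros. The vectors $(1/(a_l-z_i))_l$ and the constant vector form an orthogonal basis of $\ell^2(p)$. The former have squared norms $G'(z_i)$. Their scalar products with $V$ are $R(z_i)/(\theta t)$, and those with $(e_l)_l$ are $G(\omega)/(\omega-z_i)$. Applying Parseval's identity twice, we get

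$$\operatorname{Var}_pV=\sum_i\frac{|R(z_i)|^2}{\theta^2t^2G'(z_i)}\le C\varrho^2\sum_i\frac1{G'(z_i)|z_i-\omega|^2}=C\varrho^2\,\frac{\operatorname{Var}_pe}{|G(\omega)|^2}\le C\varrho^2.$$

In the last step we used $|e_l|\le1/v$ and $\operatorname{Im}G(\omega)\ge c/t$, see Eq. (2.10). The mean of $V$ is $\sum_jp_jV_j=\sum_jY_j\prec t^{-q}$.

By (R1), every arc of length $r=t^{-\varepsilon}$, with $\varepsilon<\delta$, has $p$-mass at least $cr$. It therefore contains a level at which $V\prec r^{-1/2}(\varrho+t^{-q})$. We apply Eq. (C.1) once more, choosing first $\varepsilon$ small and then $k$ large. This gives $V_j\prec t^{-s'}$ for all $j$.

## Appendix D: Details for the Reduction to a Finite Window

We write $a=a^{(N)}$. All estimates are understood for $N\to\infty$ at fixed $t$. By the Schwarz–Pick lemma, the first condition in Eq. (3.3) bounds the moments of $m_N$ uniformly on compact sets. The second condition may thus be used under integrals.

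*Counting function.* For an interval $J$, consider the smoothed count $\pi^{-1}\operatorname{Im}\int_Jm_a(y+i)\,dy$. We deform the path of integration up to the height $1+|J|$. By Eq. (3.3), the smoothed count is $|J|+O((1+|J|)^{1-\nu})$ in every $L^q$.

Its difference from the sharp count is at most $C\sum\operatorname{Im}m_a(y+i\eta)$. The sum runs over the two endpoints $y$ and over dyadic $1\leq\eta\le1+|J|$, so it is $O(\log(2+|J|))$ in $L^q$. These bounds pass to $\mathfrak a$. Markov's inequality and a union bound over integers $y$ give Eq. (6.1), both for $a$ and for $\mathfrak a$. Similarly,

$$\operatorname{Im}m_a(iL)\le4,\qquad|m_a(i\sqrt L)-b-i\pi|\le L^{-\nu/3}. \tag{D.1}$$

All these inequalities fail with a probability smaller than any power of $1/t$.

*The exceptional event.* Let $R_1\ge t$ be the first dyadic multiple of $t$ with $\theta t|m_a(iR_1)|\le R_1/8$. By Eq. (3.3), all moments of $R_1/t$ are bounded uniformly in $N$. For $R\ge R_1$ we have $|m_a'(iR)|\le\operatorname{Im}m_a(iR_1)/R_1$, and therefore $\theta t|m_a(iR)|\le R/4$.

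Lemma 4 with $\omega_0=iR$ now shows that $[-R,R]$ contains at most $CR^2$ points of $x$, with probability at least $1-Ce^{-cR}$. Hence $\mathbb EF(x)^2\le t^C$ uniformly in $N$. By the Cauchy–Schwarz inequality, the exceptional event is negligible.

*Distant levels.* Equations (6.1) and (D.1) imply

$$\sum_{|a_j|>L}a_j^{-2}\le\frac8L,\qquad\sum_{|a_j|>L}a_j^{-1}=b+O(L^{-\nu/3}).$$

All spectra between $a\cap[-L,L]$ and $a$ are regular. We start from $a\cap[-L,L]$ at the energy $\theta tb$ and insert the distant levels from the nearer infinity, keeping the label fixed. By Eqs. (2.8) and (4.13), $\omega$ and all $\psi_G$ change by $O_\prec(t^2/L)$ in total. Since $\nabla_jE=p_j$, the energy changes by $-\theta t\sum_{|a_j|>L}a_j^{-1}+O(t^2/L)$.

For large $D$, the value of $g_F(0)$ for $a$ therefore agrees up to $O(t^{-3})$ with the value of $g_F(\theta tb)$ for $a\cap[-L,L]$. The latter is a continuous function of the truncated spectrum. It is $\prec1$ outside the exceptional event, so we may cut it off at $\pm t$ and pass to the limit $\mathfrak a$.

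Finally, by stationarity, replacing the energy $\theta tb$ by any $E\in[-t,t]$ is equivalent in law to shifting the window $[-L,L]$ by $O(t)$. This inserts or removes $O_\prec(L^{1-\nu})$ levels near $\pm L$, which is negligible by the same estimate. Averaging over $E$ gives Eq. (6.2).
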